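\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[theo]{Question}
\newtheorem{rem}[theo]{Remark}

\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\IN}{\mathbb N}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sym}{Sym}

\title[Torsion-free K\"ahler differentials on cones]{Torsion-free K\"ahler differentials on cones over projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the torsion in the sheaf of K\"ahler differentials at the vertex of the cone over a projective variety, without assuming smoothness or projective normality.

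We then show that, over an infinite field of characteristic different from two, every smooth projective variety has embeddings whose cones have torsion-free differentials. For these embeddings the sufficient condition of Greb and Rollenske fails.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset \IP^n$ be a projective variety over a field $k$, with ideal sheaf $\ki$ and affine cone $C_X\subset\IA^{n+1}$. All our varieties are geometrically integral and of positive dimension. We are interested in the torsion of the sheaf of K\"ahler differentials $\Omega_{C_X}$.

Absence of torsion is usually a strong restriction on a singularity. In characteristic zero, a local complete intersection has torsion-free differentials exactly when it is normal \cite[Proposition 8.1]{Lipman}, and a graded curve exactly when it is smooth \cite{Scheja}. Berger's conjecture that the latter holds for all curves was disproved only recently \cite{Gao}. For normal varieties there is a reformulation of torsion-freeness in terms of the diagonal \cite{DR}. For cones one has the following result of Greb and Rollenske, whose projectively normal case goes back to Wahl.

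\begin{theo}[\cite{GR}; {\cite[Proposition 1.4]{Wahl}}]\label{known}
Let $X\subset\IP^n$ be smooth and let $k$ have characteristic zero. The condition
\begin{equation}\label{van}
H^1(\IP^n,\ki^2(d))=0\qquad\text{for all } d\geq 0
\end{equation}
implies that $\Omega_{C_X}$ is torsion-free. The converse holds when $X$ is projectively normal.
\end{theo}

Wahl also observed that \eqref{van} fails in degree two for every sufficiently positive complete embedding of a given variety \cite[Remark 1.9]{Wahl}. For instance, the cone over the $t$th Veronese embedding of $\IP^r$ has torsion differentials for all $t\geq3$ \cite{GR}. This leaves the following open.

\begin{que}\label{quest}
Is \eqref{van} still necessary without projective normality? Which varieties have \emph{some} embedding for which $\Omega_{C_X}$ is torsion-free?
\end{que}

We first give the exact criterion. Let $\ki^{(2)}$ be the kernel of $\ki\to\Omega_{\IP^n}|_X$. This is the symbolic square of $\ki$, and it equals $\ki^2$ if $X$ is smooth. The differential operator $f\mapsto (f,\partial f/\partial x_0,\dots,\partial f/\partial x_n)$ induces maps
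\[
\nabla_d\colon H^1(\ki^{(2)}(d))\longrightarrow H^1(\ki(d))\oplus H^1(\ki(d-1))^{\oplus n+1}.
\]

\begin{theo}\label{criterion}
Let $X\subset \IP^n$ be a projective variety over any field. The degree $d$ part of the module of sections of $\Omega_{C_X}$ supported at the vertex is isomorphic to $\ker\nabla_d$.

In particular, $\Omega_{C_X}$ is torsion-free if and only if $\Omega_X$ is torsion-free and all $\nabla_d$ are injective.
\end{theo}

The two parts of Theorem \ref{known} are the cases in which the sources, respectively the targets, of the $\nabla_d$ vanish. The proof of Theorem \ref{criterion} is short, but it does not tell us whether anything else can occur. This is settled by our main result, which answers both parts of Question \ref{quest}.

\begin{theo}\label{main}
Let $k$ be an infinite field of characteristic different from $2$. Let $X$ be a projective variety of dimension $r$ such that $\Omega_X$ is torsion-free, for example a smooth one, and let $L$ be an ample line bundle on $X$.

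For every sufficiently large $t$ there is a very ample subspace $V_t\subset H^0(X,L^t)$ such that the cone over the corresponding embedding has torsion-free K\"ahler differentials.

Moreover, $\dim V_t=o(t^{r/2})$, and if $X$ is smooth then $h^1(\ki^2(2))$ tends to infinity with $t$.
\end{theo}

Thus, over such a field, \emph{a projective variety has a cone with torsion-free differentials if and only if its own differentials are torsion-free}. Also, the converse in Theorem \ref{known} fails for every smooth $X$ once projective normality is dropped. Already $X=\IP^1$ gives non-normal homogeneous isolated surface singularities without torsion differentials, whose normalisations do have torsion. Table \ref{tab} compares the conditions involved.

\begin{table}[ht]
\caption{Some smooth embedded varieties in characteristic zero.}\label{tab}
\begin{tabular}{lccc}
embedding & projectively normal & \eqref{van} holds & torsion\\
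\hline
complete intersection & yes & yes & no\\
any $X$, by $H^0(L^t)$, $t\gg0$ & yes & no & yes\\
$\IP^4\times\IP^4\subset\IP^{23}$ (Proposition \ref{segre}) & no & yes & no\\
any $X$, by $V_t$, $t\gg0$ & no & no & no
\end{tabular}
\end{table}

The proof of Theorem \ref{main} has to reconcile two requirements on a linear system $V$. Torsion in degree two is the kernel of the Gaussian map on $\Lambda^2V$, so $V$ must be small. To avoid torsion in degree three one needs many quadratic relations, so $V$ must be large compared with the space $V^2$ spanned by products. In Section \ref{vertex} we prove Theorem \ref{criterion} and show that the two requirements can be checked on two different subspaces of one auxiliary system. Section \ref{gauss} provides systems with many more Wronskians than products. Section \ref{sparse} provides very small systems without torsion in degrees at least three. The two are combined in Section \ref{proof}, and the last section contains examples.

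\begin{rem}
Theorem \ref{main} is optimal in two respects. In general one cannot require the cone to be normal, and one cannot replace ``torsion-free'' by Serre's condition $S_2$; see Proposition \ref{optimal}. We do not know whether the theorem holds in characteristic two or over finite fields.
\end{rem}

\section{Torsion differentials at the vertex}\label{vertex}
Let $R=k[x_0,\dots,x_n]/I$ be the homogeneous coordinate ring of $X$. We grade $\Omega_R$ by $\deg \dd x_i=1$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Write $\partial f$ for the vector of partial derivatives of a local section $f$ of $\ko_{\IP^n}(d)$. By Euler's formula, a local section $f$ of $\ki(d)$ belongs to $\ki^{(2)}(d)$ if and only if all entries of $\partial f$ belong to $\ki(d-1)$. Putting $\mathcal N=\ki/\ki^{(2)}$, we get a commutative diagram of sheaves of vector spaces with exact rows
\[
\begin{array}{ccccccccc}
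0&\to&\ki^{(2)}(d)&\to&\ki(d)&\to&\mathcal N(d)&\to&0\\
&&\big\downarrow{\scriptstyle\partial}&&\big\downarrow{\scriptstyle\partial}&&\big\downarrow{\scriptstyle\bar\partial}\\
0&\to&\ki(d-1)^{\oplus n+1}&\to&\ko_{\IP^n}(d-1)^{\oplus n+1}&\to&\ko_X(d-1)^{\oplus n+1}&\to&0.
\end{array}
\]
The map $\bar\partial$ is injective and its cokernel is the sheaf associated with $\Omega_R(d)$. Since $(\Omega_R)_d=R_{d-1}^{\oplus n+1}/\partial I_d$, the forms of degree $d$ supported at the vertex are given by
\[
\bigl\{\nu\in H^0(\mathcal N(d)) : \bar\partial\nu\in R_{d-1}^{\oplus n+1}\bigr\}\big/\,\mathrm{im}(I_d).
\]
The upper connecting map identifies $H^0(\mathcal N(d))/\mathrm{im}(I_d)$ with the kernel of the first component of $\nabla_d$. The kernel of the lower connecting map is $R_{d-1}^{\oplus n+1}$. Hence the condition on $\bar\partial \nu$ says that the other components of $\nabla_d$ kill the class of $\nu$.

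The last assertion follows because the punctured cone is locally the product of $X$ with $\IA^1\setminus\{0\}$.
\end{proof}

From now on $k$ is infinite and of characteristic different from $2$. For a subspace $V\subset H^0(X,L)$ we denote by $k[V]=\bigoplus_d V^d$ the graded algebra that it generates. The \emph{Gaussian map} $\Phi$ sends $u\wedge v\in\Lambda^2V$ to $u\,\dd v-v\,\dd u$, regarded as a rational section of $\Omega_X\otimes L^2$. The following is a version of \cite[Proposition 1.8]{Wahl} for incomplete systems.

\begin{lem}\label{degtwo}
The module $\Omega_{k[V]}$ has no torsion in degree one. Its torsion in degree two is the kernel of $\Phi$ on $\Lambda^2V$.
\end{lem}
\begin{proof}
Contraction with the Euler vector field maps $\Omega_{k[V]}$ to the domain $k[V]$, so it kills torsion. It is injective in degree one. In degree two we have $(V\otimes V)/\dd I_2=V^2\oplus\Lambda^2V$. The contraction is injective on the first summand and zero on the second, and on the second the map to rational forms is $\Phi$.
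\end{proof}

\begin{prop}\label{combine}
Let $V_0$ and $V_1$ be subspaces of a space $B_1\subset H^0(X,L)$. Assume that
\begin{enumerate}
\item $V_0$ is very ample, $V_0^2=B_1^2$, and $\Omega_{k[V_0]}$ has no torsion in degrees $\geq3$,
\item $\Phi$ is injective on $\Lambda^2V_1$,
\item $\dim V_0\leq\dim V_1$.
\end{enumerate}
Then a general subspace $V\subset B_1$ of dimension $\dim V_0$ is very ample and $\Omega_{k[V]}$ is torsion-free.
\end{prop}
\begin{proof}
Put $B=k[B_1]$ and let $U$ be the open subset of the Grassmannian on which $V^2=B_2$. It is irreducible and contains $V_0$. Every $V\in U$ is very ample, because $V^2=V_0^2$ is. From $B_1V^d\subset B_2V^{d-1}=V^{d+1}$ we get $V^d=B_d$ for all $d\geq2$. So the rings $k[V]$ are the fibres of the finitely generated $\ko_U$-algebra
\[
\mathcal R=\ko_U\oplus\mathcal V\oplus\bigoplus_{d\geq2}B_d\otimes\ko_U,
\]
where $\mathcal V$ is the tautological bundle. Consider the exact sequence of finitely generated graded $\mathcal R$-modules
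\[
\Omega_{\mathcal R/U}\longrightarrow (\Omega_B/\Tors\Omega_B)\otimes\ko_U\longrightarrow\mathcal C\longrightarrow0 .
\]
On the fibre at $V$ the kernel of the first map is $\Tors\Omega_{k[V]}$. Its dimension in degree $d$ is, up to a constant, the sum of the fibre dimensions of the coherent sheaves $(\Omega_{\mathcal R/U})_d$ and $\mathcal C_d$. It is therefore upper semicontinuous. By generic freeness there is one dense open set on which it is constant for every $d$. By (1) the constant is zero for all $d\geq3$.

Injectivity of $\Phi$ on $\Lambda^2V$ is an open condition, and it is non-empty by (2) and (3). We conclude by Lemma \ref{degtwo}.
\end{proof}

\section{Products and Wronskians of general forms}\label{gauss}
Fix $s\geq1$ and let $F=k[z_0,\dots,z_s]_e$. We treat two bilinear maps $\Theta\colon F\times F\to\Gamma$ simultaneously. The first is multiplication, with $\Gamma=k[z]_{2e}$. The second is $\Phi(u,v)=u\,\dd v-v\,\dd u$, with $\Gamma=H^0(\IP^s,\Omega_{\IP^s}(2e))$. The dimensions of the two targets are
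\begin{equation}\label{dims}
\gamma_0=\binom{2e+s}{s},\qquad \gamma_1=(s+1)\binom{2e-1+s}{s}-\binom{2e+s}{s},
\end{equation}
so that $\gamma_1/\gamma_0\to s$ as $e\to\infty$. Let $\Lambda_\rho\subset\Gamma^*$ be the set of those $\lambda$ for which the bilinear form $\lambda\circ\Theta$ has rank $\rho$. Dimensions of varieties are computed over $\bar k$.

\begin{lem}\label{ranks}
There is a constant $c>0$, depending on $s$ but not on $e$, such that $\dim\Lambda_\rho\leq c\rho$ for all $\rho$.
\end{lem}
\begin{proof}
Let $K$ and $K'$ be the left and right kernels of $\lambda\circ\Theta$, where $\lambda\in\Lambda_\rho$. A tangent vector to $\Lambda_\rho$ at $\lambda$ annihilates $\Theta(K\otimes K')$. It thus suffices to show that this space has codimension at most $c\rho$ for all $K,K'\subset F$ of codimension $\rho$. After degenerating under the diagonal torus we may assume that $K$ and $K'$ are spanned by monomials.

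Each weight space $\Gamma_w$ has dimension at most $s$. We claim that it is spanned by elements $\Theta(z^a,z^b)$ with $a+b=w$ and $|a_l-b_l|\leq2$ for all $l$. A monomial of even degree is a product of two monomials of equal degree whose exponents differ by at most one. This settles the case of multiplication. In the case of $\Phi$, the space $\Gamma_w$ is spanned by the forms $z^w(\dd z_j/z_j-\dd z_i/z_i)$ with $i\neq j$ and $w_i,w_j>0$. Factor $z^w/z_iz_j=z^az^b$ in the way just described. The claim then follows from
\[
\Phi(z^az_i,z^bz_j)-\Phi(z^az_j,z^bz_i)=2z^w(\dd z_j/z_j-\dd z_i/z_i).
\]
A given monomial is used in this way for at most $5^{s+1}$ weights, and $\rho$ monomials are missing from each of $K$ and $K'$. So $c=2s\cdot5^{s+1}$ will do.
\end{proof}

\begin{lem}\label{maxrank}
Let $N\geq2c$ and let $u_1,\dots,u_N,v_1,\dots,v_N\in F$ be general. Put $\gamma=\dim\Gamma$. The $N^2$ elements $\Theta(u_i,v_j)$ span $\Gamma$ if $N^2\geq\gamma$, and they are linearly independent if $N^2\leq\gamma$.
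\end{lem}
\begin{proof}
Suppose that $N^2\geq\gamma$ and fix a non-zero $\lambda\in\Lambda_\rho$. The tuples $(u_i)$ of rank $l$ modulo the left kernel have codimension $(N-l)(\rho-l)$. For each of them the equations $\lambda\Theta(u_i,v_j)=0$ impose $Nl$ linear conditions on $(v_j)$. These equations therefore define a set of codimension
\[
\min_{0\leq l\leq\min(N,\rho)}\bigl(N\rho-l(\rho-l)\bigr)\geq\min(N\rho/2,N^2)\geq\min(c\rho,\gamma)\geq\dim\Lambda_\rho ,
\]
where the first inequality is seen by separating $\rho\leq2N$ from $\rho\geq2N$. Since $\lambda$ matters only up to scalars, these sets do not cover a dense subset of $F^{2N}$. This proves the first assertion.

Suppose that $N^2\leq\gamma$ and fix an $N\times N$ matrix $(c_{ij})$ of rank $l>0$. After changing bases, the equation $\sum c_{ij}\Theta(u_i,v_j)=0$ becomes $\sum_{i\leq l}\Theta(u_i,v_i)=0$. We compute its codimension using the symmetry of geometric rank \cite[Section 3]{KMZ}, as follows. Each $u\in F^l$ gives a linear map $\Theta_u\colon F^l\to\Gamma$. Stratifying by the rank of $\Theta_u$ shows that
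\[
\{(u,v):\Theta_u(v)=0\}\subset F^l\times F^l\quad\text{and}\quad\{(u,\lambda):\lambda\circ\Theta_u=0\}\subset F^l\times\Gamma^*
\]
have the same codimension. Projecting the second set to $\Gamma^*$ and using $\rho\geq\dim\Lambda_\rho/c$, we find that this codimension is
\[
\min_{\Lambda_\rho\neq\emptyset}\,(l\rho+\gamma-\dim\Lambda_\rho)\geq\min(\gamma,l\gamma/c)\geq\min(N^2,2lN)\geq l(2N-l).
\]
The last number is the dimension of the set of matrices of rank $l$. Again the matrix matters only up to scalars, and the second assertion follows.
\end{proof}

We now transfer this to a projective space of given dimension $r\geq1$. On $k[x_0,\dots,x_r]$ put $\theta=x_1\,\partial/\partial x_1$ and $[f,g]=f\,\theta g-g\,\theta f$.

\begin{prop}\label{aux}
For every $K>0$ there are an integer $\nu$, base-point-free subspaces $G'\subset G\subset k[x_0,\dots,x_r]_\nu$ and elements $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N\in G$ such that
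\begin{enumerate}
\item $(G')^2=G^2$ and $N\geq K\dim G'$,
\item the $N^2$ Wronskians $[\alpha_i,\beta_j]$ are linearly independent modulo $G^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $s\geq r$ with $s>4K^2$, and then take $e$ large. Lemma \ref{maxrank} gives a subspace $F'\subset F$ of dimension at most $2\lceil\sqrt{\gamma_0}\rceil$ with $(F')^2=F^2$. For $N=\lfloor\sqrt{\gamma_1}\rfloor$ it also gives $u_i,v_j\in F$ such that the $\Phi(u_i,v_j)$ are independent. By \eqref{dims} we have $N\geq K\dim F'$.

Substitute for $z_0,\dots,z_s$ general forms in $x_0,\dots,x_r$ of one large degree. They have no common zero, since $s\geq r$. Moreover, the $2s+2$ forms $z_l,\theta z_l$ satisfy no non-trivial homogeneous relation of degree $2e$. Indeed, this condition is open. To see that it is non-empty, choose finitely many points of $k^{2s+2}$ which do not all lie on the zero set of a non-zero form of degree $2e$. By Hermite interpolation there are polynomials $z_l(x_1)$ such that $(z,\theta z)$ passes through all these points, and we homogenise them.

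Let $G'$, $G$, $\alpha_i$, $\beta_j$ be the images of $F'$, $F$, $u_i$, $v_j$. Then (1) holds, and $G'$ is base-point-free because $G$ is. The Wronskian $[\alpha_i,\beta_j]$ arises from $\Phi(u_i,v_j)$ on replacing $\dd z_l$ by $\theta z_l$. A linear relation modulo $G^2$ must therefore hold identically in independent variables $z_l,\theta z_l$. Its part linear in the $\theta z_l$ is a relation among the $\Phi(u_i,v_j)$, so it is trivial.
\end{proof}

\section{Sparse linear systems and torsion in higher degrees}\label{sparse}
In this section we construct linear systems without torsion in degrees $\geq3$. They are built from monomials whose exponents have few significant digits in a large base $q$, in the spirit of the thin additive bases of Raikov and St\"ohr (see \cite{Stoehr}).

\subsection{The sets of exponents}\label{exponents}
Fix $r\geq1$ and put $m=2^{r+2}$. Write $\eps_0,\dots,\eps_r$ for the unit vectors of $\IN^{r+1}$, write $|a|$ for the sum of the coordinates of $a$, and put $\Delta(l)=\{a\in\IN^{r+1}:|a|=l\}$. Inequalities between vectors are meant coordinatewise. For a set $W$ of vectors, $\ell W$ is the set of sums of $\ell$ elements of $W$.

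Let $\delta$ be a large integer and let $q$ be maximal with $(r+2)(q+q^2+\dots+q^{2m+1})\leq\delta$. The difference between the two sides is $O(q^{2m})$, hence less than $q^{2m+1}$. Expanding it in base $q$ gives
\[
\delta=\sum_{j=0}^{2m}n_jq^j,\qquad (r+2)q\leq n_j<(r+3)q .
\]
Call a vector \emph{coarse} if at most one of its coordinates is not divisible by $q$, and \emph{fine} otherwise. A \emph{row} is a tuple $(b_0,\dots,b_{2m})$ with $b_j\in\Delta(n_j)$ in which at most one entry is fine. Its \emph{value} is $\sum q^jb_j$. Let $W\subset\Delta(\delta)$ be the set of values of rows, and put
\[
D=m\delta,\qquad A=mW\subset\Delta(D).
\]
These sets are symmetric in the coordinates, and $W$ contains the vectors $\delta\eps_i$ and $(\delta-1)\eps_i+\eps_{i'}$. Each $\Delta(n_j)$ has $O(q^r)$ elements, of which only boundedly many are coarse. Hence
\begin{equation}\label{size}
\#A\leq K_1q^{rm}
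\end{equation}
with a constant $K_1$ depending only on $r$.

\begin{lem}\label{digits}
The following hold.
\begin{enumerate}
\item If $|\sigma|\geq n_j+(r+1)q$, then $\sigma\geq b$ for some coarse $b\in\Delta(n_j)$.
\item If $l_0,\dots,l_p\geq(r+1)q$ and $|w|=\sum l_jq^j$, then $w=\sum q^j\sigma_j$ with $\sigma_j\in\Delta(l_j)$.
\item Let $\ell\geq2m+1$ and $0\leq c\leq q$. Every element of $\Delta(\ell\delta-c)$ is a sum $s_1+\dots+s_{\ell-1}+s^*$ with $s_i\in W$, $s^*\geq0$ and $s^*+\Delta(c)\subset W$. In particular $\ell W=\Delta(\ell\delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Round the coordinates of $\sigma$ down to multiples of $q$. The result $\sigma'$ has $|\sigma'|\geq n_j$, and we take $b\leq\sigma'$ of the form $(\sigma'_0,\dots,\sigma'_{i-1},*,0,\dots,0)$.

(2) Let $p>0$. The residues of the coordinates of $w$ modulo $q$ have a sum which is less than $l_0$ and congruent to it. Adding vectors $q\eps_i$, we find $\sigma_0\in\Delta(l_0)$ with $\sigma_0\leq w$ and $\sigma_0\equiv w \bmod q$. Now apply induction to $(w-\sigma_0)/q$.

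(3) Apply (2) with $l_0=\ell n_0-c$ and $l_j=\ell n_j$ for $j>0$. By (1) each $\sigma_j$ is a sum of $\ell-1$ coarse vectors of $\Delta(n_j)$ and a remainder. Arrange these vectors in $\ell$ tuples, with the $2m+1$ remainders in different tuples. Let $s^*$ be the value of the tuple containing the remainder of $\sigma_0$.
\end{proof}

\begin{lem}\label{connected}
Let $\ell\geq2m+3$. Any two expressions of a vector $w$ as a sum of $\ell$ elements of $W$ are connected by moves, each of which replaces two summands by two elements of $W$ with the same sum.
\end{lem}
\begin{proof}
We represent the summands by rows and obtain a table with $\ell$ rows and $2m+1$ columns.

\emph{Step 1.} Two tables whose columns agree up to the order of their entries are connected. Indeed, we first permute the rows to put the fine entries in place, and then transpose coarse entries within columns. So we may regard the columns as multisets, subject only to the condition that at most $\ell$ entries in total are fine. We may change any two entries, preserving $w$, provided that at most $\ell-2$ of the others are fine. For then the two entries can be put into different rows which contain no other fine entries.

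By Lemma \ref{digits}(1), two fine entries in one column can thus be replaced by two entries with the same sum, one of which is coarse. We call this a \emph{reduction}. Every table is connected to one with the same column sums and at most one fine entry in each column.

\emph{Step 2. Tables with the same column sums are connected.} We may assume that both have at most one fine entry in each column, and we treat one column at a time. Suppose that some coarse entries of the desired column have been produced and set aside, and that at most one of the remaining entries is fine. Let $b'$ be the next desired coarse entry and pick a remaining entry $b$. If $b\neq b'$, there are $i,i'$ with $b_i<b'_i$ and $b_{i'}>b'_{i'}$. The sum of the remaining entries is $\geq b'$, so one of them other than $b$ has positive $i$th coordinate. Subtract $\eps_i-\eps_{i'}$ from it and add this vector to $b$. Then apply a reduction, if needed, so that at most one remaining entry other than $b$ is fine. In each of these operations at most $2m+1\leq\ell-2$ untouched entries are fine, so it is allowed. Repeating this turns $b$ into $b'$. Once $\ell-1$ entries are correct, so is the last.

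\emph{Step 3.} Let $\sigma_j$ be the column sums. If $\sigma_j\geq q\eps_{i'}$ and $\sigma_{j+1}\geq\eps_i$, a \emph{carry} adds $q(\eps_i-\eps_{i'})$ to $\sigma_j$ and subtracts $\eps_i-\eps_{i'}$ from $\sigma_{j+1}$. By Lemma \ref{digits}(1) there is a table with the given column sums which has an entry $\geq q\eps_{i'}$ in column $j$, an entry $\geq\eps_i$ in column $j+1$, and at most $2m+1$ other fine entries. By Steps 1 and 2, every carry can therefore be realised by moves.

It remains to show that two expansions $w=\sum q^j\sigma_j=\sum q^j\sigma'_j$ with $|\sigma_j|=|\sigma'_j|>(r+1)q$ are connected by carries. We use induction on the number of columns, which settles the case $\sigma_0=\sigma_0'$. Otherwise, since $\sigma_0\equiv\sigma_0'\bmod q$, the vector $\sigma_0'-\sigma_0$ has an $i$th coordinate $\geq q$ and an $i'$th coordinate $\leq-q$. Then $\tau=(w-\sigma_0)/q\geq\eps_i$. Lemma \ref{digits}(2), applied to $\tau-\eps_i$, gives an expansion of $w$ with the same $\sigma_0$ and with $\sigma_1\geq\eps_i$. By induction we can reach it by carries. One further carry brings $\sigma_0$ closer to $\sigma_0'$, and we repeat.
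\end{proof}

\subsection{Differentials of the monomial algebra}
For an algebra generated by monomials, torsion is detected by functions on the exponents whose sums over all factorisations of a monomial agree. A similar reduction, for triples of binary matrices, appears in \cite[Lemma 3.1]{Gao}, where degrees two and three are also treated separately.

\begin{prop}\label{affine}
Let $d\geq3$ and $w\in\Delta(dD)$, and put $A_w=\{a\in A:w-a\in(d-1)A\}$. Let $\phi_1,\dots,\phi_d\colon A_w\to k$ be functions such that $\sum\phi_i(a_i)$ has the same value for all $(a_1,\dots,a_d)\in A^d$ with sum $w$. Then there is a linear form $\lambda$ on $k^{r+1}$ such that every $\phi_i-\lambda$ is constant.
\end{prop}
\begin{proof}
Let $s,s'\in W$ with $s+s'\leq w$. Since $dm-2\geq2m+3$, we can write $w-s-s'$ as a sum of $dm-2$ elements of $W$. For a set $T$ of $m-1$ of these summands, with sum $\tau$, consider
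\[
\psi_{i,T}=\phi_i(\tau+s)-\phi_i(\tau+s').
\]
If $i\neq i'$ and $T\cap T'=\emptyset$, then exchanging $s$ and $s'$ between $a_i$ and $a_{i'}$ shows that $\psi_{i,T}=\psi_{i',T'}$. If $T$ and $T''$ differ by at most one exchange of summands and $i,i''$ are arbitrary, we can choose $i'\neq i,i''$ and $T'$ disjoint from $T\cup T''$. Hence $\psi_{i,T}$ is independent of $i$ and $T$. A move leaves at least $m-1$ summands unchanged, so by Lemma \ref{connected} this number depends only on $s$ and $s'$. We denote it by $\psi(s,s')$.

By symmetry we may assume that $w_0$ is the largest coordinate of $w$, so that $w_0\geq4\delta$. Put $h=\delta\eps_0$, and put $\psi(s)=\psi(s,h)$ for $s\in W$ with $s\leq w$. If $s+s'\leq w$ then $s+s'+h\leq w$. Taking $T$ among the summands of $w-s-s'-h$ shows that
\begin{equation}\label{cocycle}
\psi(s,s')=\psi(s)-\psi(s').
\end{equation}
Next suppose that $s\leq w$ and $s+h=s'+s''$ with $s',s''\in W$. Write $w-s-3h$ as a sum of $dm-4$ elements of $W$, and let $\tau$ be the sum of $m-2$ of them. Then
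\begin{equation}\label{additive}
\begin{aligned}
\psi(s)&=\phi_1(\tau+s'+s'')-\phi_1(\tau+2h)\\
&=\bigl(\phi_1(\tau+s'+s'')-\phi_1(\tau+h+s'')\bigr)+\bigl(\phi_1(\tau+h+s'')-\phi_1(\tau+2h)\bigr)\\
&=\psi(s')+\psi(s'').
\end{aligned}
\end{equation}

Write $\bar s\in\IN^r$ for $s$ without its $0$th coordinate. We claim that every $s\in W$ with $|\bar s|\geq2$ satisfies a relation $s+h=s'+s''$ in $W$ with $\bar s',\bar s''\neq0$. Let $(b_j)$ be a row with value $s$. If two of the $\bar b_j$ are non-zero, distribute the entries over two rows and fill up with the vectors $n_j\eps_0$. If only one $\bar b_j$ is non-zero and $|\bar b_j|\geq2$, split it into two non-zero parts. In the remaining case $\bar s$ is $q^j$ times a unit vector, with $j\geq1$. Then $s$ is also the value of a row in which only $\bar b_{j-1}$ is non-zero and $|\bar b_{j-1}|=q$, and the previous case applies.

By \eqref{additive} and induction on $|\bar s|$, the function $\psi(s)$ is the restriction of a linear form $\lambda$ in $\bar s$. Subtract $\lambda$ from all $\phi_i$. By \eqref{cocycle} all $\psi(s,s')$ are now zero. So for any expression of $w$ as a sum of $dm$ elements of $W$, the function $\phi_i$ takes a single value on the sums of $m$ summands. By Lemma \ref{connected} this value is independent of the expression.
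\end{proof}

Let $P=k[x_0,\dots,x_r,y_1,\dots,y_p]$, bigraded by the degrees in $x$ and in $y$. Let $\widetilde R\subset P$ be the algebra generated by the monomials $x^ay_l$ with $a\in A$, which we place in degree one.

\begin{lem}\label{toric}
For $d\geq3$ we have $\widetilde R_d=P_{dD,d}$, and the map $(\Omega_{\widetilde R})_d\to\Omega_P$ is injective.
\end{lem}
\begin{proof}
The first assertion follows from Lemma \ref{digits}(3). For the second, fix a monomial $\mu=x^wy_{l_1}\cdots y_{l_d}$. The part of $\Omega_{\widetilde R}$ with the multidegree of $\mu$ is spanned by the forms
\[
\omega_{a,l}=\frac{\mu}{x^ay_l}\,\dd(x^ay_l),\qquad a\in A_w,\quad l\in\{l_1,\dots,l_d\},
\]
and $\sum_i\omega_{a_i,l_i}=\dd\mu$ whenever $\sum a_i=w$. By Proposition \ref{affine}, every linear functional on this space has the form $\omega_{a,l}\mapsto\lambda(a)+c_l$. It therefore factors through the map to $\Omega_P$, which sends $\omega_{a,l}$ to $\mu\,(\sum_j a_j\,\dd x_j/x_j+\dd y_l/y_l)$.
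\end{proof}

\begin{lem}\label{span}
Assume that $\delta\neq0$ in $k$. Let $d\geq3$, $0\leq c\leq q$ and $u\in\Delta(dD-c)$. The span in $k^{r+1}$ of
\[
A(u)=\{a\in A: a\leq u,\ u-a+\Delta(c)\subset(d-1)A\}
\]
contains $\eps_i$ whenever $u_i>0$.
\end{lem}
\begin{proof}
Let $s\in W$ with $s\leq u$. Lemma \ref{digits}(3) gives $u=s+s_1+\dots+s_{dm-2}+s^*$. The sum of any $m$ of the vectors $s,s_1,\dots,s_{dm-2}$ belongs to $A(u)$. So the span contains all $s-s_j$, hence $ms$, and hence $s$, as $m$ is a power of two. We may assume that $u_0$ is the largest coordinate of $u$. Then we can take $s=\delta\eps_0$ and $s=(\delta-1)\eps_0+\eps_i$.
\end{proof}

\subsection{Finite covers of projective space}
Let $X$ be a projective variety with $\Omega_X$ torsion-free and let $\pi\colon X\to\IP^r$ be finite and surjective. Let $M$ be a line bundle on $X$ and let $E\subset H^0(X,M)$ be a subspace which generates $\pi_*M$ as an $\ko_{\IP^r}$-module. We write $x^A$ for the span of the monomials $x^a$ with $a\in A$.

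\begin{prop}\label{high}
If $\delta$ is sufficiently large and non-zero in $k$, then
\[
V_0=x^A\cdot E\subset H^0(X,\pi^*\ko(D)\otimes M)
\]
is very ample and $\Omega_{k[V_0]}$ has no torsion in degrees $\geq3$.
\end{prop}

Map $y_1,\dots,y_p$ to a basis of $E$. Let $J$ be the kernel of $P\to\bigoplus_{i,j}H^0(\pi^*\ko(i)\otimes M^j)$ and put $Q=P/J$. This is a domain which does not depend on $\delta$.

\begin{lem}\label{uniform}
There is an integer $c\geq0$ such that for all $i\geq c$
\begin{enumerate}
\item $J_{i,j}=k[x]_{i-c}\cdot J_{c,j}$ and $\mathrm{Tor}_1^P(J,k)_{i,j}=0$ for all $j$,
\item $J_{i,j}=\sum_ly_lJ_{i,j-1}$ for all $j\geq3$,
\item $(\Tors\Omega_Q)_{i,j}=0$ for all $j\geq3$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds for all large $c$ by finite generation. The parts of $y$-degree $\geq3$ of $J/(y)J$ and of $\Tors\Omega_Q$ are finitely generated $P$-modules. We show that they vanish after inverting any one of the $x$-variables, say $x_0$. They are then killed by a power of $(x_0,\dots,x_r)$, so their $x$-degrees are bounded, which gives (2) and (3).

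We have $Q_{x_0}=Q'[x_0^{\pm1}]$, where $Q'$ is the part of $x$-degree zero, so it suffices to treat $Q'$. Localise further at a point of $\{x_0\neq0\}\subset\IP^r$. Let $O$ be its local ring and let $\bar O$ be the stalk of $\pi_*\ko_X$. As $\bar O$ is semilocal, $M$ is trivial over it. By the assumption on $E$, the ring $Q'$ becomes
\[
Q''=O\oplus\bar O\,T\oplus\bar O\,T^2\oplus\cdots\subset\bar O[T].
\]
This is the quotient of $\Sym_O(\bar O\,T)$ by the quadrics $(aT)(bT)-(abT)(T)$, since these reduce every element of degree $j$ to the form $(aT)(T)^{j-1}$. So the relations of $Q''$ over $O$ are generated in degrees at most two, as required for (2).

For $j\geq3$ the space $(\Omega_{Q''})_j$ is spanned by the forms $\langle a,b\rangle=aT^{j-1}\dd(bT)$ with $a,b\in\bar O$. Indeed, $aT^j\dd o=\langle a,o\rangle-\langle ao,1\rangle$ for $o\in O$. Differentiating $(bT)(b'T)=(bb'T)(T)$ and multiplying by $aT^{j-2}\in Q''$ gives
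\[
\langle ab,b'\rangle+\langle ab',b\rangle=\langle a,bb'\rangle+\langle abb',1\rangle .
\]
Consequently the rules $aT^j\dd b\mapsto\langle a,b\rangle-\langle ab,1\rangle$ and $aT^{j-1}\dd T\mapsto\langle a,1\rangle$ respect the Leibniz relation. They define a left inverse of $(\Omega_{Q''})_j\to(\Omega_{\bar O[T]})_j$. Since $\Omega_{\bar O[T]}$ is torsion-free, (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
The space $V_0$ contains all $x_i^{D-1}x_{i'}y_{l'}$. Since $E$ generates $\pi_*M$, their quotients by $x_i^Dy_l$ generate the coordinate ring of the affine open set $\{x_iy_l\neq0\}$. These sets cover $X$, so $V_0$ is very ample.

Take $\delta$ so large that $q\geq c$. Put $\widetilde J=J\cap\widetilde R$, so that $k[V_0]=\widetilde R/\widetilde J\subset Q$. Let $d\geq3$ and let $\omega\in(\Omega_{\widetilde R})_d$ represent a torsion form on $k[V_0]$. We have to show that $\omega\in\dd\widetilde J+\widetilde J\,\Omega_{\widetilde R}$. By Lemma \ref{toric} we may compute inside $\Omega_P$.

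By Lemma \ref{uniform}(3) the image of $\omega$ in $\Omega_Q$ is zero, so $\omega\in\dd J_{dD,d}+J\Omega_P$. As $J_{dD,d}=\widetilde J_d$, we may assume that $\omega\in J\Omega_P$. Let $\iota$ be the contraction with the vector field
\[
\sum_ix_i\frac{\partial}{\partial x_i}-D\sum_ly_l\frac{\partial}{\partial y_l}.
\]
This field annihilates $\widetilde R$, so $\iota\omega=0$. Since $D\neq0$ in $k$, the complex $(J\Omega_P^\bullet,\iota)$ is a Koszul complex computing $\mathrm{Tor}^P(J,k)$. By Lemma \ref{uniform}(1) we get $\omega\in\iota(J\Omega^2_P)$. Thus $\omega$ is a combination, with coefficients in $J$, of the forms
\[
\zeta_{il}=x_i\,\dd y_l+Dy_l\,\dd x_i,\qquad x_i\,\dd x_{i'}-x_{i'}\dd x_i,\qquad y_l\,\dd y_{l'}-y_{l'}\dd y_l .
\]
By Lemma \ref{uniform}, the coefficients of forms of the second kind lie in $J_{dD-2,d}\subset(y)J$, and those of the third kind lie in $J_{dD,d-2}\subset(x)J$. The identities
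\[
Dy_l(x_i\,\dd x_{i'}-x_{i'}\dd x_i)=x_i\zeta_{i'l}-x_{i'}\zeta_{il},\qquad
x_i(y_l\,\dd y_{l'}-y_{l'}\dd y_l)=y_l\zeta_{il'}-y_{l'}\zeta_{il}
\]
show that only the $\zeta_{il}$ are needed. Using Lemma \ref{uniform}(1) once more, we see that $\omega$ is a sum of terms
\[
f\,x^uy_l\Bigl(\frac{\dd y_l}{y_l}+D\frac{\dd x_i}{x_i}\Bigr),\qquad f\in J_{c,d-1},\quad u\in\Delta(dD-c),\quad u_i>0 .
\]
By Lemma \ref{span} we can write $D\eps_i=\sum_{a\in A(u)}\gamma_aa$ in $k^{r+1}$. Summing the coordinates gives $\sum\gamma_a=1$. So the term above equals
\[
\sum_{a\in A(u)}\gamma_a\,fx^{u-a}\,\dd(x^ay_l).
\]
By the definition of $A(u)$ we have $fx^{u-a}\in\widetilde J_{d-1}$, which completes the proof.
\end{proof}

\section{Cones without torsion differentials}\label{proof}
We now prove Theorem \ref{main} by constructing spaces $V_0$, $V_1$ and $B_1$ as in Proposition \ref{combine}.

\subsection{Choice of the linear systems}
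Choose $\kappa$ such that $L^\kappa$ is very ample. A general linear projection gives a finite separable map $\pi\colon X\to\IP^r$ with $\pi^*\ko(1)=L^\kappa$. Choose $e_0$ such that $\pi_*L^e$ is globally generated for all $e\geq e_0$, and put
\[
K_2=\max\{h^0(L^e):e_0\leq e<e_0+2\kappa m\}.
\]
Apply Proposition \ref{aux} with $K=4^{rm}K_1K_2$, where $K_1$ is the constant in \eqref{size}. This gives $\nu$, $G'\subset G$, $N$ and the elements $\alpha_i,\beta_j$. None of these choices depends on $t$.

Every large $t$ can be written as
\[
t=\kappa(m\delta+\nu)+e,\qquad e_0\leq e<e_0+2\kappa m,
\]
for two consecutive values of $\delta$. We take one which is non-zero in $k$, and we let $q$ and $A$ be as in Section \ref{exponents}. Put $H=H^0(X,L^e)$ and
\[
V_0=x^A\cdot G'\cdot H\ \subset\ B_1=x^A\cdot G\cdot H\ \subset\ H^0(X,L^t).
\]
Then $V_0^2=B_1^2$. Since $G'$ is base-point-free, $E=G'\cdot H$ generates $\pi_*L^{\kappa\nu+e}$. There are only finitely many possibilities for $E$, so Proposition \ref{high} applies for all large $t$. This gives condition (1) of Proposition \ref{combine}. Furthermore,
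\begin{equation}\label{dimV}
\#A\leq\dim V_0\leq K_1K_2\,q^{rm}\dim G'\leq(q/4)^{rm}N .
\end{equation}

\subsection{A large subspace with injective Gaussian map}
We may assume that $q>2\nu$. We set $x_0=1$, so that exponents are vectors in $\IN^r$. Let
\[
\Pi=\Bigl\{\sum_{j=1}^mq^jb_j : b_j\in\{1,\dots,\lfloor(q-1)/2\rfloor\}^r\Bigr\}.
\]
This set has at least $(q/4)^{rm}$ elements. For $b$ in the indicated range and $1\leq j\leq2m$, the vector $q^jb$ is the dehomogenised value of a row. So both $\Pi$ and $q^m\Pi$ consist of exponents from $A$, and the polynomials
\[
v_{a,i}=x^a\alpha_i+x^{q^ma}\beta_i,\qquad a\in\Pi,\quad1\leq i\leq N,
\]
belong to $x^A\cdot G$. Suppose that $\sum c_{ai,a'j}[v_{a,i},v_{a',j}]=0$ for a skew-symmetric matrix $(c_{ai,a'j})$. We expand this using
\[
[x^u\alpha,x^{u'}\beta]=x^{u+u'}\bigl([\alpha,\beta]+(u'_1-u_1)\alpha\beta\bigr).
\]
All exponents $u+u'$ that occur are divisible by $q$, while the second factor has degree at most $2\nu<q$. Hence the terms belonging to each value of $u+u'$ add up to zero. Comparing digits in base $q$ shows that the vectors $a+q^ma'$ with $(a,a')\in\Pi\times\Pi$ are pairwise distinct, and that they lie neither in $\Pi+\Pi$ nor in $q^m(\Pi+\Pi)$. For each pair $(a,a')$ we therefore get
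\[
2\sum_{i,j}c_{ai,a'j}[\alpha_i,\beta_j]\in G^2 .
\]
By Proposition \ref{aux}(2) all $c_{ai,a'j}$ vanish. Thus the $v_{a,i}$ are linearly independent, and the Gaussian map of their span is injective.

Pull this span back to $X$ and multiply it by a non-zero $\eta\in H$ to obtain $V_1\subset B_1$. Since $\pi$ is separable and $\Phi(\eta u\wedge\eta v)=\eta^2\Phi(u\wedge v)$, the map $\Phi$ is injective on $\Lambda^2V_1$. By \eqref{dimV} we have $\dim V_1=N\cdot\#\Pi\geq\dim V_0$.

\subsection{End of the proof of Theorem \ref{main}}
All conditions of Proposition \ref{combine} are satisfied. As $k$ is infinite, we obtain a very ample subspace $V_t\subset B_1$ of dimension $n+1=\dim V_0$ such that $\Omega_{k[V_t]}$ is torsion-free.

The integer $t$ grows like $q^{2m+1}$. So \eqref{dimV} shows that $n\to\infty$ and $n=O(t^{rm/(2m+1)})=o(t^{r/2})$. If $X$ is smooth, the Euler sequence and the conormal sequence give
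\begin{align*}
h^1(\ki^2(2))&\geq h^0(\ki/\ki^2(2))-h^0(\ki(2))\\
&\geq(n+1)\,h^0(L^t)-h^0(L^{2t})-h^0(\Omega_X\otimes L^{2t})-\binom{n+2}{2}.
\end{align*}
The first term grows like $nt^r$ and the others are $O(t^r)$. Hence $h^1(\ki^2(2))\to\infty$. \qed

\section{Examples: the role of projective normality}\label{examples}

\subsection{Varieties for which incomplete systems are necessary}
The cones in Theorem \ref{main} are not normal, since $V_t\neq H^0(L^t)$. This cannot be avoided.

\begin{prop}\label{optimal}
Let $V\subset H^0(X,M)$ be very ample, where $X$ is smooth and $\binom{h^0(M)}2>h^0(\Omega_X\otimes M^2)$. Then $\Omega_{k[V]}$ does not satisfy $S_2$, and it has torsion if $k[V]$ is normal.

The inequality holds for all large powers $M$ of an ample line bundle. In every dimension $r\geq2$ there are complex abelian varieties on which it holds for all ample $M$.
\end{prop}
\begin{proof}
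By Lemma \ref{degtwo} there is torsion if $V=H^0(M)$, and this equality holds if $k[V]$ is normal. It also holds if $\Omega_{k[V]}$ has depth at least two at the vertex. For then, given $f\in H^0(M)$, the form $\dd f$ on the punctured cone extends to an element of $\Omega_{k[V]}$, and contraction with the Euler field gives $f\in k[V]$. This proves the first assertion.

For $M=L^t$ the left-hand side of the inequality grows like $t^{2r}$ and the right-hand side like $t^r$. On an abelian variety we have $h^0(\Omega_X\otimes M^2)=r2^rh^0(M)$, so we need $h^0(M)>r2^{r+1}+1$. Take a very general abelian variety with a polarisation of type $(1,\dots,1,l)$, where $l>r2^{r+1}+1$. The polarisation generates the N\'eron--Severi group, so $h^0(M)\geq l$ for all ample $M$.
\end{proof}

\subsection{A projected Segre variety}
Finally we show that even condition \eqref{van} does not imply projective normality. This also gives an explicit non-normal cone without torsion differentials.

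\begin{prop}\label{segre}
Let $k$ have characteristic zero. Project the variety of $5\times5$ matrices of rank one from the identity matrix. This gives an embedding $\IP^4\times\IP^4\subset\IP^{23}$ which is not linearly normal and satisfies \eqref{van}.
\end{prop}
\begin{proof}
Let $M_j\subset k[x_{11},\dots,x_{55}]$ be the span of the $j\times j$ minors, and let $B$ be the quotient by the ideal $(M_2)$. The module $\Omega_B$ is torsion-free. Indeed, in the multidegree of a monomial $\mu$ involving $a$ rows and $b$ columns, it is spanned by the $ab$ forms $\omega_{ij}=(\mu/x_{ij})\,\dd x_{ij}$, which satisfy $\omega_{ij}+\omega_{i'j'}=\omega_{ij'}+\omega_{i'j}$. So it has dimension at most $a+b-1$ there, and this is the dimension of its image in the rational forms.

Put $\partial=\sum\partial/\partial x_{ii}$ and $u=x_{11}$. The projection is given by the space $V$ of linear forms killed by $\partial$, and $\ker\partial=\Sym V$. The map $\partial\colon M_j\to M_{j-1}$ is the contraction on $\Lambda^jk^5\otimes\Lambda^j(k^5)^*$. By the Lefschetz decomposition of the exterior algebra of $k^5\oplus(k^5)^*$, it is surjective for $j\leq3$. The case $j=2$ shows that $V^2=B_2$. So $V$ is very ample, and $H^1(\ki(d))\neq0$ exactly for $d=1$.

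We claim that $\partial$ maps the ideal $(M_3)$ onto $(M_2)$. The image is a $\Sym V$-module, so it suffices to show that it contains $u^jM_2$ for all $j$. Write $g\in M_2$ as $\partial f$ with $f\in M_3$. Euler's formula gives $3f\in ug+VM_2$, and so
\[
\partial(u^jf)\in(1+j/3)\,u^jg+u^{j-1}VM_2\qquad(j\geq1).
\]
The claim follows by induction on $j$.

A global section of $\ki/\ki^2(d)$ is an element $\omega\in B_{d-1}\otimes V$ which vanishes as a rational form. Since $\Omega_B$ is torsion-free, $\omega=\dd f$ in $B_{d-1}\otimes B_1$ for some $f\in(M_2)_d$. The coefficient of $\dd u$ vanishes, so $\partial f\in(M_2)$. Choose $f'\in(M_3)_d$ with $\partial f'=\partial f$. Then $f-f'\in H^0(\ki(d))$, and its differential is $\omega$ because all partial derivatives of $f'$ lie in $(M_2)$. It follows that $H^1(\ki^2(d))\to H^1(\ki(d))$ is injective for all $d$. This proves \eqref{van} for $d\neq1$. For $d=1$, Euler's formula shows that this injective map factors through $H^1(\ki)^{\oplus24}=0$.
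\end{proof}

\end{document}
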